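# Can Everyone Get a Fair Share When Nothing May Be Thrown Away?

Claude

*Autonomous unpublished manuscript*

## Maximin Shares under Matroid Constraints

**Abstract.** Indivisible goods are to be divided among agents with additive valuations. Every good must be allocated, and every bundle must be independent in a given matroid. A constant fraction of the maximin share is known to be attainable for partition matroids, for valuations that take two values, and when goods may be discarded. We show that none of these restrictions is needed. Under every matroid that admits a complete allocation, some complete allocation gives each agent at least $3/25$ of her maximin share. A $(3/25-\varepsilon)$ fraction can be secured in polynomial time with an independence oracle.

## 1. Introduction

A hospital must staff every shift, and a conference must find referees for every submission. In such problems some bundles are infeasible, and the planner cannot restore feasibility by leaving goods out. Biswas and Barman (2018) model this with a matroid on the set of goods: an allocation is a partition of *all* goods into independent sets, one for each agent.

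The standard benchmark for what an agent can claim is her *maximin share* (Budish, 2011). This is the value she would secure by choosing a feasible allocation and receiving its worst bundle. Even without constraints, it may be impossible to give everyone her full share (Kurokawa, Procaccia and Wang, 2018). The basic question is then whether everyone can receive a fixed fraction of it, regardless of the numbers of agents and goods.

Biswas and Barman (2018) obtain the fraction $1/3$ for partition matroids. For arbitrary matroids, Akrami, Liu, Raj and Végh (2025) obtain the full share when each agent assigns at most two different values to the goods. To our knowledge, no constant fraction was known for arbitrary matroids and arbitrary additive valuations. This paper provides one.

### 1.1. The Completeness Requirement and Its Consequences

Most maximin share guarantees are proved by serving agents in turn. One hands out a bundle that the remaining agents value little, and argues that enough is left for them.

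This argument fails when all goods must be placed. Goods of no value still take up room, so an agent who leaves with too few of them can force the others to fill their bundles with worthless items. In Example 1, removing one bundle of value zero lowers an agent's maximin share by a factor proportional to the number of agents.

### 1.2. A Constant Guarantee for Every Matroid

Our procedure finalizes no bundle until the end. An agent who can be satisfied by one good receives only a promise of that good, and her bundle stays available for rearrangement. Such promises can always be honored at no further cost (Proposition 1).

The other agents are served by a local search that raises the sum of their values, each truncated at a cap. Suppose an agent is poorly served. Then either she can take part of one other bundle, or some cycle of exchanges gives her more than it costs everyone else.

The difficulty is that this cycle may be long and indivisible. Her gain may then exceed the cap by a wide margin, while the losses count in full. Our main observation deals with this case. For a suitably minimal cycle, the goods responsible for her gain can instead be collected in a single bundle *at no cost to the others*. An improvement is therefore always available (Proposition 2). This yields the fraction $3/25$ (Theorem 1) and a polynomial-time algorithm (Theorem 2).

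### 1.3. Plan of the Paper

Section 2 sets up the model. Section 3 presents the example, the procedure and the results, followed by the related literature. Section 4 concludes. All proofs are in the Appendix.

## 2. Model and Maximin Shares

There is a set $N=\{1,\dots,n\}$ of agents and a finite nonempty set $E$ of goods. Agent $i$ has value $v_i(e)\ge 0$ for good $e$, and value $v_i(X)=\sum_{e\in X}v_i(e)$ for a set $X$. All other functions on goods are extended to sets in the same way.

### 2.1. Feasible Allocations

Feasibility is described by a matroid $M$ on $E$ of rank $r$.

**Definition 1.** An **allocation** is a partition $A=(A_1,\dots,A_n)$ of $E$ into independent sets of $M$, some of which may be empty.

We assume that an allocation exists.

As in Dror, Feldman and Segal-Halevi (2023), we may also assume that every bundle is a basis. To see this, add $nr-|E|$ dummy goods of value zero. Call a set independent if it has at most $r$ goods and its original goods are independent in $M$. This defines a matroid of rank $r$. Every original allocation can be padded with dummies, and deleting the dummies from a new allocation gives an original one. Neither operation changes any value.

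From now on, $m=|E|=nr$, and allocations are partitions of $E$ into $n$ bases.

### 2.2. Maximin Shares

**Definition 2.** The **maximin share** of agent $i$ is
$$\mu_i=\max_{B}\ \min_{j\in N}\ v_i(B_j),$$
where $B$ ranges over all allocations. An allocation $A$ is **$\alpha$-MMS** if $v_i(A_i)\ge\alpha\mu_i$ for every $i\in N$.

For computational statements, values are rational and $M$ is given by an independence oracle.

## 3. Analysis and Main Results

### 3.1. Why Bundles Cannot Be Handed Out One at a Time

Without constraints, removing an agent together with a bundle that agent $i$ considers worthless cannot lower the share of $i$. Two nested capacity limits are enough to destroy this property.

**Example 1.** Let $t\ge3$ and $n=2t$. The goods, and their values to agent $i$, are as follows.

| Type | Number | Value of each |
|---|---|---|
| large | $2t-2$ | $t$ |
| small | $2t$ | $1$ |
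| blank | $2t+2$ | $0$ |
| bulky | $2t(2t-1)$ | $0$ |

A bundle may hold at most $2t+2$ goods, of which at most $2t$ are bulky. This is a laminar matroid.

Agent $i$ can form $2t-2$ bundles that each contain $2t$ bulky goods, one large good and one blank good. She can form two more that each contain $t$ bulky goods, $t$ small goods and two blank goods. Every bundle is worth $t$, so $\mu_i=t$.

Now suppose another agent leaves with all the blank goods. The rest can still be allocated, but each of the $2t-1$ remaining bundles must contain $2t$ bulky goods and only two others. One of these bundles has no large good. The share of $i$ has fallen from $t$ to at most $2$. ∎

### 3.2. Promising Single Goods

Committing to a whole bundle can thus be very harmful. Committing to one good per agent costs the others nothing beyond the promised goods themselves.

**Proposition 1.** *Let $A$ be an allocation, and let $K$ and $L$ be disjoint sets of agents. Let $H=\{h_j:j\in L\}$ consist of distinct goods. Then there is an allocation $A'$ such that*

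1. *$h_j\in A'_j$ for every $j\in L$, and*
2. *$A_j\setminus H\subseteq A'_j$ for every $j\in K$.*

*It can be found in polynomial time.*

### 3.3. The Promise-and-Improve Procedure

The procedure takes a target $t_i\ge0$ for each agent. Agents with positive targets are initially **active**. We rescale their valuations so that each positive target equals $25$.

> **Promise-and-Improve Procedure**
>
> **Step 1.** While some active agent $j$ values some unpromised good at $3$ or more, promise her one such good $h_j$ and make her inactive.
>
> Let $K$ be the set of agents who remain active, and let $H$ be the set of promised goods. For $j\in K$, let $u_j$ equal $v_j$ outside $H$ and zero on $H$. Define
> $$\Phi(A)=\sum_{j\in K}\min\{u_j(A_j),\,6\}.$$
>
> **Step 2.** Start from any allocation $A$ of all the goods, ignoring the promises. While some $i\in K$ has $u_i(A_i)<3$, replace $A$ using the routine of Proposition 2 below.
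>
> **Step 3.** Honor the promises using Proposition 1.

After Step 1 we have
$$|H|\le n-|K|,\qquad\text{and}\qquad u_j(e)<3\quad\text{for all } j\in K,\ e\in E. \tag{1}$$

The next result is the core of the paper. Its bound on $\mu_i$ is expressed in the rescaled units.

**Proposition 2.** *Let $A$ be an allocation, and let $i\in K$ satisfy $u_i(A_i)<3$. There is a polynomial-time routine that either reports failure or returns an allocation $A'$ with*
$$\Phi(A')\ \ge\ \Phi(A)+\min\{3-u_i(A_i),\ 1/m\}.$$
*If $\mu_i\ge25$, the routine does not report failure.*

### 3.4. The Guarantee

Taking the maximin shares as targets gives our main result.

**Theorem 1.** *For any number of agents with nonnegative additive valuations, and any matroid that admits an allocation, a $3/25$-MMS allocation exists.*

Maximin shares are NP-hard to compute. However, a failure in Proposition 2 identifies an agent whose target exceeds her share, and this allows us to search for suitable targets.

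**Theorem 2.** *For every $\varepsilon\in(0,3/25)$, a $(3/25-\varepsilon)$-MMS allocation can be computed in time polynomial in the input size and $1/\varepsilon$. In particular, a $1/9$-MMS allocation can be computed in polynomial time.*

### 3.5. Related Literature

Our setting combines three features:

1. every good must be allocated,
2. the matroid is arbitrary, and
3. the additive valuations are arbitrary and may differ across agents.

The earlier maximin share guarantees that we know of give up at least one of them.

When goods may be discarded, Li and Vetta (2021) and Hummel (2025) obtain constant fractions for all hereditary set systems. Their bundles need not extend to a complete allocation. Gourvès and Monnot (2019) study a different model, in which the matroid restricts the union of the bundles.

For complete allocations under partition matroids, Hummel and Hetland (2022) improve the fraction of Biswas and Barman (2018) from $1/3$ to $1/2$. These constants are better than ours for that class.

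The closest work on arbitrary matroids is Akrami, Liu, Raj and Végh (2025). They prove that any one set of goods can be spread evenly over the bases of a partition. They combine this with the lone divider method to obtain exact maximin shares for two-valued valuations. That method removes bundles that the remaining agents find unacceptable, which is the operation shown to be unsafe in Example 1 with three values.

Bérczi, Liu, Reis and Tarnawski (2026) prove a weighted equitability theorem. They obtain allocations that are envy-free up to one good (EF1) for identical additive valuations under any matroid. EF1 does not imply a constant fraction of the maximin share. In Example 1, if all agents share the valuation of $i$, giving everyone one small good and at most one large good is feasible and EF1, yet two agents receive only $1/t$ of their share. For envy-based guarantees with different valuations, see Dror, Feldman and Segal-Halevi (2023), Cookson, Ebadian and Shah (2024), and Cookson and Shah (2026).

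Two of our tools come from earlier work. Maximizing a sum of truncated values, after dealing with large goods, is the method of Ghodsi et al. (2018) for unconstrained non-additive valuations. The feasibility of minimal improving cycles (Lemma 1) is the classical argument behind weighted matroid intersection (Schrijver, 2003, Chapter 41). What we add is the postponement of promises, the averaging argument of Lemma 2, and the treatment of cycles that overshoot the cap in Lemmas 3 and 4.

## 4. Epilogue

A constant fraction of the maximin share survives the requirement that every good be allocated, whatever the matroid. We do not expect $3/25$ to be optimal. No fraction above $39/40$ is possible even without constraints (Feige, Sapir and Tauber, 2021), and the best constant remains open. Our proof uses additivity when it combines goods from different bundles of a maximin partition, so it does not cover submodular valuations.

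## Appendix: Proofs

Section A.1 lists the classical results that we use. Section A.2 develops three properties of the exchange graph, and Section A.3 proves the results of Section 3.

### A.1. Preliminaries from Matroid Theory

Let $\rho$ be the rank function of $M$. We write $B-f+e$ for $(B\setminus\{f\})\cup\{e\}$. For an independent set $I$, the contraction $M/I$ has rank function $F\mapsto\rho(F\cup I)-|I|$ on subsets of $E\setminus I$.

**F1** (Brualdi, 1969; Schrijver, 2003, Corollary 39.12a). For bases $B$ and $B'$, there is a bijection $\pi:B\setminus B'\to B'\setminus B$ such that $B'-\pi(e)+e$ is a basis for every $e\in B\setminus B'$.

**F2** (Schrijver, 2003, Theorem 39.13). Let $B$ be a basis, $Y\subseteq B$ and $X\subseteq E\setminus B$. Join $e\in X$ to $f\in Y$ when $B-f+e$ is a basis. If this bipartite graph has exactly one perfect matching, then $(B\setminus Y)\cup X$ is a basis.

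**F3** (Greene, 1973). For disjoint bases $B,B'$ and any $X\subseteq B$, there is $Y\subseteq B'$ such that $(B\setminus X)\cup Y$ and $(B'\setminus Y)\cup X$ are bases.

**F4** (Edmonds and Fulkerson, 1965). Let $M_1,\dots,M_n$ be matroids on a set $S$, with rank functions $\rho_1,\dots,\rho_n$. Then $S$ can be partitioned into sets $S_j$ independent in $M_j$ if and only if $|F|\le\sum_j\rho_j(F)$ for every $F\subseteq S$. Such a partition can be found in polynomial time.

The set $Y$ in F3 can be computed using F4, by splitting $B'$ into a set independent in $M/(B\setminus X)$ and a set independent in $M/X$.

### A.2. The Exchange Graph and Its Properties

Fix an allocation $A$. Its **exchange graph** $G$ is the directed graph on $E$ that has an arc $e\to f$ whenever, for some agent $j$,
$$f\in A_j,\qquad e\notin A_j,\qquad\text{and}\qquad A_j-f+e\ \text{ is a basis.}$$

Cycles are directed and simple, and we use the same letter for a cycle and its vertex set. To **rotate** a cycle is to give, simultaneously for all of its arcs $e\to f$, the good $e$ to the current owner of $f$.

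Fix an agent $i$ and two functions $w,p:E\to\mathbb R_{\ge0}$, with $p=0$ on $A_i$. Give the arcs the weights
$$
g(e\to f)=\begin{cases} w(e)-w(f)-1/m & \text{if } f\in A_i,\\[2pt] -p(f) & \text{if } f\notin A_i.\end{cases} \tag{2}
$$
A cycle or closed walk is **positive** if its total weight is positive.

**Lemma 1.** *Let $C$ be a positive cycle such that no positive cycle uses a proper subset of its vertices. Then rotating $C$ gives an allocation.*

*Proof.* Rotation gives a partition of $E$, so it suffices to show that each new bundle is a basis. Fix $j$, and let $Q$ be the set of arcs of $C$ whose heads lie in $A_j$. Then $Q$ is a perfect matching between the goods that enter $A_j$ and those that leave it. By F2, it suffices to show that $G$ contains no other perfect matching from the former to the latter.

Suppose $Q'$ is another one. The arc sets $Q'\setminus Q$ and $Q\setminus Q'$ have the same tails and the same heads. All these heads lie in $A_j$, so by (2) the two sets have the same total weight.

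Each arc $e\to f$ of $Q'\setminus Q$ forms a cycle with the path of $C$ from $f$ to $e$. This cycle omits the successor of $e$ on $C$, so it is not positive.

Add up the arc incidence vectors of these cycles, and then replace the arcs of $Q'\setminus Q$ by those of $Q\setminus Q'$. The result is a nonzero, nonnegative circulation of weight at most zero. It is supported on the arcs of $C$, so it is a positive multiple of $C$. This contradicts $g(C)>0$. ∎

The next lemma produces positive cycles. It credits agent $i$ with $k$ bundles of another allocation, while charging the bundle of each other agent only once.

**Lemma 2.** *Let $B$ be an allocation and $1\le k\le n$. If*
$$\sum_{b=1}^k w(B_b)\ >\ k\,w(A_i)+p(E)+1,$$
*then $G$ has a positive cycle.*

*Proof.* We form $n+k-1$ ordered pairs of bases. The first $k$ pairs are $(B_1,A_i),\dots,(B_k,A_i)$. For the others, match the $n-1$ bases
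$$B_{k+1},\dots,B_n,\ \underbrace{A_i,\dots,A_i}_{k-1\text{ times}},$$
taken as first coordinates, to the $n-1$ bases $A_j$ with $j\ne i$, in any order.

For each pair $(B',A_j)$, take a bijection $\pi:B'\setminus A_j\to A_j\setminus B'$ as in F1, and record the arcs $e\to\pi(e)$. This gives a multiset of arcs of $G$.

A good in $A_i$ lies in exactly $k$ first coordinates and exactly $k$ second coordinates. Any other good lies in exactly one of each. Hence every vertex has equal in-degree and out-degree, and the multiset decomposes into cycles.

The pair $(B_b,A_i)$ contributes weight at least $w(B_b)-w(A_i)-r/m$. The pair with second coordinate $A_j$, for $j\neq i$, contributes at least $-p(A_j)$. Since $kr\le m$, the total weight is positive. So one of the cycles is positive. ∎

The last lemma gives a condition under which scattered goods can be brought into one bundle. We write $G[Z]$ for the subgraph induced by $Z$.

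**Lemma 3.** *Let $s$ be an agent, and let $A_s\subseteq Z\subseteq E$. Suppose that no two goods of a set $D\subseteq Z$ lie in the same strongly connected component of $G[Z]$. Then there is an allocation $A'$ with $D\subseteq A'_s$ in which every good outside $Z$ keeps its owner. It can be found in polynomial time.*

*Proof.* For each $e\in D\setminus A_s$, apply F3 with $X=\{e\}$ to the bundle containing $e$ and the bundle $A_s$. This gives $e^*\in A_s$ such that $e\to e^*$ and $e^*\to e$ are both arcs.

Thus $e^*$ lies in the same component of $G[Z]$ as $e$. It follows that the goods $e^*$ are distinct, and that none of them belongs to $D$.

Swap the owners of $e$ and $e^*$ simultaneously for all $e\in D\setminus A_s$. Only goods in $Z$ move, and agent $s$ now holds all of $D$.

For each bundle, the swaps give a perfect matching from its entering goods to its leaving goods. Suppose some bundle had a second such matching. Then there would be distinct goods $e_1,\dots,e_q\in D\setminus A_s$, with $q\ge2$ and indices taken modulo $q$, such that one of the following holds:

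- the bundle is $A_s$, and $e_a\to e^*_{a+1}$ is an arc for every $a$;
- the bundle is not $A_s$, and $e^*_a\to e_{a+1}$ is an arc for every $a$.

In either case $e_1,\dots,e_q$ lie in one component of $G[Z]$, a contradiction. By F2, every new bundle is a basis. ∎

### A.3. Proofs of the Main Results

#### Proof of Proposition 1

Define
$$I_j=\begin{cases}A_j\setminus H&\text{if } j\in K,\\ \{h_j\}&\text{if } j\in L,\\ \emptyset&\text{otherwise.}\end{cases}$$
These sets are disjoint. They are independent, because each lies in a bundle of $A$.

Let $S=E\setminus\bigcup_jI_j$. It suffices to partition $S$ into sets $S_j$ independent in $M/I_j$, and then set $A'_j=I_j\cup S_j$. By F4, we must show that for every $F\subseteq S$,
$$|F|\le\sum_{j\in N}\big(\rho(F\cup I_j)-|I_j|\big). \tag{3}$$

Let $H_0$ be the set of goods in $H$ that are spanned by $F$, and let $F'=F\cup H_0$. For $j\in K$, the sets $F'\cap A_j$ and $I_j$ are disjoint subsets of the basis $A_j$. Therefore
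$$|F'\cap A_j|\le\rho(F'\cup I_j)-|I_j|=\rho(F\cup I_j)-|I_j|.$$
For $j\notin K$, we have $|F'\cap A_j|\le\rho(F')=\rho(F)$. Summing over all agents gives
$$|F|+|H_0|\le\sum_{j\in K}\big(\rho(F\cup I_j)-|I_j|\big)+(n-|K|)\,\rho(F). \tag{4}$$

For $j\notin K$, the term $\rho(F\cup I_j)-|I_j|$ equals $\rho(F)-1$ if $j\in L$ and $h_j\in H_0$. Otherwise it equals $\rho(F)$. These terms therefore sum to $(n-|K|)\rho(F)-|H_0|$, and (3) follows from (4). ∎

#### Proof of Proposition 2

Write $k=|K|$ and $a=u_i(A_i)<3$.

We first put prices on the goods held by the other active agents. For $j\in K\setminus\{i\}$ and $e\in A_j$, let
$$p(e)=\frac{6\,u_j(e)}{\max\{u_j(A_j),\,6\}}.$$
All other goods have price zero. In particular, $p(A_j)\le6$ for every $j$, and $p(E)\le6(k-1)$.

For $j\in K\setminus\{i\}$, we have $p(A_j)=\min\{u_j(A_j),6\}$, and $p\le u_j$ on $A_j$. So any bundle $A'_j$ satisfies $\min\{u_j(A'_j),6\}\ge p(A_j\cap A'_j)$. Hence, for every allocation $A'$,
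$$\Phi(A')-\Phi(A)\ \ge\ \min\{u_i(A'_i),6\}-a-\sum_{j\in K\setminus\{i\}}p(A_j\setminus A'_j). \tag{5}$$

**Case 1: some bundle $A_j$ has $u_i(A_j)\ge16$.**

Here $j\ne i$. List the goods of $A_j$ with $u_i(e)>0$ in nondecreasing order of $p(e)/u_i(e)$. Let $X$ be the shortest initial segment with $u_i(X)\ge24/5$, and put $x=u_i(X)$. By (1), we have $x<39/5$. By the choice of order,
$$p(X)\le x\,\frac{p(A_j)}{u_i(A_j)}\le\frac{3x}{8}.$$

Use F3 to move $X$ to agent $i$ in exchange for a subset of $A_i$. Her new bundle is worth at least $x$. By (5), $\Phi$ increases by at least
$$\min\{x,6\}-\frac{3x}{8}-a.$$
If $x\le6$, this equals $5x/8-a\ge3-a$. If $x>6$, it exceeds $6-117/40-a>3-a$. The routine returns this allocation.

**Case 2: every bundle $A_j$ has $u_i(A_j)<16$.**

We let agent $i$ count only unpriced goods. Set $w(e)=u_i(e)$ if $p(e)=0$, and $w(e)=0$ otherwise. Then $w\le u_i$ and $w(A_i)=a$. Give $G$ the weights (2).

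The routine reports failure if $K=N$ or if $G$ has no positive cycle. We check that neither happens when $\mu_i\ge25$.

If $K=N$, then $H=\emptyset$, and so $u_i(E)\ge n\mu_i\ge25n$. This is impossible in Case 2.

Next, let $B$ be an allocation attaining $\mu_i$. By (1), at least $k$ of its bundles avoid $H$, say $B_1,\dots,B_k$. Each of them has $u_i(B_b)\ge25$. All goods with a positive price lie in $k-1$ bundles of $A$, so their total $u_i$-value is at most $16(k-1)$. Therefore
$$\sum_{b=1}^kw(B_b)\ \ge\ 25k-16(k-1)\ =\ 9k+16.$$
On the other hand,
$$ka+p(E)+1\ <\ 3k+6(k-1)+1\ =\ 9k-5.$$
By Lemma 2, there is a positive cycle.

For the rest of the proof, we assume only that there is an agent $s\notin K$ and that a positive cycle exists. Choose a positive cycle $C$ that minimizes $|C\cap A_i|$ and, subject to this, minimizes $|C|$.

Let $D$ be the set of goods $e\in C$ with $w(e)>0$ whose successor on $C$ lies in $A_i$. Put
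$$\gamma=w(D)-w(C\cap A_i).$$
Only arcs with heads in $A_i$ can have positive weight, so $C$ meets $A_i$. Since $g(C)=\gamma-|C\cap A_i|/m-p(C)$ is positive,
$$\gamma>p(C)+1/m. \tag{6}$$

*Case 2a: $\gamma\le3$.* By Lemma 1, rotating $C$ gives an allocation $A'$. It satisfies $u_i(A'_i)\ge w(A'_i)=a+\gamma$, and we have $a+\gamma<6$. Only goods on $C$ change hands. By (5) and (6),
$$\Phi(A')-\Phi(A)\ge\gamma-p(C)>1/m.$$
The routine returns $A'$.

*Case 2b: $\gamma>3$.* Here we do not rotate $C$. Let
$$Z=\{e\in E\setminus A_i:\ p(e)=0\}.$$
We have $A_s\subseteq Z$, because $s\notin K$. We also have $D\subseteq Z$, because tails of arcs into $A_i$ lie outside $A_i$, and $w(e)>0$ implies $p(e)=0$.

**Lemma 4.** *No two goods of $D$ lie in the same strongly connected component of $G[Z]$.*

*Proof.* Suppose distinct goods $e,e'\in D$ do. Split $C$ into a path $P$ from $e$ to $e'$ and a path $P'$ from $e'$ to $e$. Each path begins with an arc into $A_i$, and neither endpoint lies in $A_i$. So each path contains fewer goods of $A_i$ than $C$ does.

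Close $P$ with a path from $e'$ to $e$ in $G[Z]$, and close $P'$ with a path from $e$ to $e'$ in $G[Z]$. The added paths avoid $A_i$, and by (2) they have weight zero. Thus the weights of the two closed walks add up to $g(C)>0$, and one of the walks is positive.

Decomposing that walk into cycles gives a positive cycle with fewer goods of $A_i$ than $C$. This contradicts the choice of $C$. ∎

By Lemmas 3 and 4, we can bring all of $D$ into the bundle of agent $s$ without moving any good of positive price. Then let agents $i$ and $s$ trade their entire bundles, and call the result $A'$.

Now $u_i(A'_i)\ge w(D)\ge\gamma>3$, and every other active agent keeps all her priced goods. By (5), $\Phi(A')-\Phi(A)\ge3-a$. The routine returns $A'$.

**Running time.** It remains to explain how to find $C$. For each starting vertex and each $q,\ell\le m$, dynamic programming finds a heaviest closed walk with $\ell$ arcs, exactly $q$ of which have heads in $A_i$. If none of these walks is positive, there is no positive cycle.

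Otherwise, take a positive walk with the lexicographically smallest pair $(q,\ell)$. If it repeated a vertex, it would split into two closed walks with smaller pairs, one of them positive. So it is a cycle, and it has the required minimality. All other operations take polynomial time by F4 and Lemma 3. ∎

#### Proof of Theorem 1

Run the procedure with $t_i=\mu_i$ for every $i$. Agents with $\mu_i=0$ are satisfied by any bundle. Every other agent has $\mu_i=25$ after rescaling, so the routine of Proposition 2 never fails.

Each iteration of Step 2 strictly increases $\Phi$, and there are finitely many allocations. Hence Step 2 ends with an allocation $A$ in which
$$v_i(A_i\setminus H)=u_i(A_i)\ge3\qquad\text{for every } i\in K.$$
By Proposition 1, Step 3 lets each active agent keep $A_i\setminus H$. It also gives each agent who holds a promise her promised good, which is worth at least $3$ to her. The resulting allocation is $3/25$-MMS. ∎

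#### Proof of Theorem 2

Let $\lambda_i$ be the value to agent $i$ of her $n$-th most valuable good. We claim that
$$\lambda_i\le\mu_i\le r\lambda_i.$$
For the lower bound, Proposition 1 with $K=\emptyset$ places her $n$ most valuable goods in different bundles. For the upper bound, every allocation has a bundle that avoids her $n-1$ most valuable goods.

Compute an initial allocation by F4, and start with the targets $t_i=r\lambda_i$. Run the procedure with two changes:

1. In Step 2, call the routine only for agents with $u_i(A_i)<3(1-\varepsilon)$.
2. If the routine fails for agent $i$, replace $t_i$ by $(1-\varepsilon)t_i$ and restart the procedure.

By Proposition 2, a failure for agent $i$ implies $t_i>\mu_i$ in the original units. So $t_i\ge(1-\varepsilon)\mu_i$ holds throughout, and each target is lowered at most $1+\varepsilon^{-1}\ln r$ times.

Between restarts, $\Phi$ stays in $[0,6n]$, and each successful call raises it by at least $\min\{3\varepsilon,1/m\}$. The total running time is therefore polynomial.

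In the final run, Step 3 gives each agent a bundle of value at least
$$\frac3{25}(1-\varepsilon)\,t_i\ \ge\ \frac3{25}(1-\varepsilon)^2\mu_i\ \ge\ \Big(\frac3{25}-\varepsilon\Big)\mu_i .$$
Taking $\varepsilon=2/225$ gives the fraction $1/9$. ∎
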